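\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\TP}{\mathrm{TP}_q}
\newcommand{\Ha}{\mathcal H^2}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\jet}[1]{\langle #1\rangle_{\varrho}}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\title{Partial regularity for stationary surfaces\\ of the tangent-point energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

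\begin{document}
\maketitle

\begin{abstract}
We study closed surfaces in $\R^n$ which are stationary, under an area
constraint, for the classical tangent-point energy with exponent $q>4$.
This includes all minimizers within isotopy classes.

A surface of finite energy is in general only of class $W^{2-2/q,q}$.
We prove that a stationary one has a second fundamental form in $L^q$.

Next we split the first variation at each scale $r$ into a second-order
elliptic operator, which carries the factor $\log(1/r)$, and a remainder.
It follows that the surface is of class $C^{2,\alpha}$ on an open dense set
outside of which its curvature vanishes almost everywhere.
If $q$ is an even integer, it is $C^\infty$ on that set.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\emph{Pick two points on a closed surface and consider the smallest sphere
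which is tangent to the surface at the first point and contains the second.
This sphere is small if the surface bends sharply or nearly touches itself.
Now let the surface settle into a shape that keeps these spheres large on
average. How smooth is that shape?}

The corresponding functional was suggested for curves by Gonzalez and
Maddocks~\cite{GM}. By a \emph{surface} we mean a compact two-dimensional
$C^1$-submanifold $\Sigma\subset\R^n$, $n\ge3$, without boundary.
Its \emph{tangent-point energy} is
\[
 \TP(\Sigma):=\iint_{\Sigma\times\Sigma}
 \frac{|\Pi_X(Y-X)|^q}{|Y-X|^{2q}}\dd\Ha(Y)\dd\Ha(X),
\]
where $\Pi_X$ is the orthogonal projection onto the normal space at $X$.
It is homogeneous of degree $4-q$. We always assume that we are in the
sub-critical range
\[ q>4. \]

Surfaces of finite energy are well understood. Strzelecki and von der
Mosel~\cite{SM} proved self-avoidance and $C^{1,1-4/q}$-regularity, and
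Blatt~\cite{B} identified the energy space as $W^{2-2/q,q}$. The compactness
theory of Kolasi\'nski, Strzelecki and von der Mosel~\cite{KSM} provides
minimizers in isotopy classes. Such minimizers are computed in geometry
processing, where the energy serves to prevent collisions~\cite{YBSC,SSRC}.
Recently Dohmen and von der Mosel~\cite{DM} showed that round hyperspheres
are the absolute minimizers of most tangent-point energies.

Apart from such explicit examples, the regularity of minimizing surfaces has
been an open problem. We know of no result showing that they are any smoother
than an arbitrary surface of finite energy, which need not possess a second
fundamental form.

For curves more is known. Blatt and Reiter decoupled the exponents in numerator
and denominator, both for integral Menger curvature~\cite{BR} and for the
tangent-point energy~\cite{BRtp}. If the exponent in the numerator is $2$, they
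write the first variation as a linear elliptic operator plus a remainder of
lower order, and they obtain smoothness of stationary curves by a bootstrap.
See~\cite{FSSM} for arc-length constraints and~\cite{BRSV} for the
scale-invariant case.

For surfaces this choice of exponents is not available. The integrand
$|\Pi_X(Y-X)|^2|Y-X|^{-p}$ has a finite integral on smooth closed surfaces only
for $p<6$, while it is sub-critical only for $p>6$. So one has to deal with a
degenerate non-local system.

In this article we show that a decomposition loosely analogous to that of Blatt and Reiter can
nevertheless be carried out, provided that it is done separately at each scale.
We call a surface of finite energy \emph{stationary} if there is $\lambda\in\R$
such that
\begin{equation}\label{eq:stat}
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}
 (\TP+\lambda\Ha)\big((\mathrm{id}+t\Xi)(\Sigma)\big)=0
 \qquad\text{for all }\Xi\in C_c^\infty(\R^n,\R^n).
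\end{equation}
Every minimizer of given area within an isotopy class is stationary, see
Remark~\ref{rem:min}. Our first result holds on all of $\Sigma$.

\begin{theorem}[Integrability of the curvature]\label{thm:int}
 Every stationary surface is locally the graph of a $W^{2,q}$-function.
 In particular it is of class $C^{1,1-2/q}$ and has a second fundamental
 form $A\in L^q(\Sigma)$.
\end{theorem}

We say that $X\in\Sigma$ is a \emph{curved point} if it is an $L^q$-Lebesgue
point of $A$ and the Lebesgue value is not zero. Almost every point of
$\{A\neq0\}$ is curved.

\begin{theorem}[Continuity of the curvature]\label{thm:cont}
 The curved points of a stationary surface form a relatively open set.
 On this set the surface is of class $C^{2,\alpha}_{\mathrm{loc}}$ for every
 $\alpha\in(0,1)$.
\end{theorem}

A bootstrap then leads to our main result.

\begin{theorem}[Partial regularity]\label{thm:main}
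 Every stationary surface $\Sigma$ contains a closed, nowhere dense set $Z$
 such that $A=0$ almost everywhere on $Z$ and $\Sigma\setminus Z$ is of class
 $C^{2,\alpha}_{\mathrm{loc}}$ for every $\alpha\in(0,1)$.
 If $q$ is an even integer, then $\Sigma\setminus Z$ is of class $C^\infty$.
\end{theorem}

These statements cover the whole sub-critical range and every codimension, and
they require neither minimality nor small energy. They do not give regularity
everywhere. We do not know whether $Z$ is empty, or even whether it has zero
area. Remark~\ref{rem:flat} describes an obstacle.

The reason behind all three theorems is the following. Tilting the tangent plane
at $X$ changes $\Pi_X(Y-X)/|Y-X|^2$ at the rate $|Y-X|^{-1}$. Hence the points
$Y$ at distance more than $r$ act on $X$ like a surface tension of strength
$|A|^{q-2}\int_{|Y-X|>r}|Y-X|^{-2}$. In dimension two this integral grows like
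$\log(1/r)$. Near a curved point the resulting second-order operator therefore
dominates everything except the interaction of very close points, and the
leading part of the latter has a sign.

We draw on several classical techniques. The difference
quotients in Section~\ref{sec:int} follow the theory of degenerate
systems~\cite{U} and its fractional version by Brasco and Lindgren~\cite{BL}.
Section~\ref{sec:cont} combines a Caccioppoli inequality with harmonic
approximation as in~\cite{E,DS}, and it controls all larger scales at once as
in~\cite{C-S}. Section~\ref{sec:main} uses a discrete form of Bony's
paralinearization~\cite{Bo}.

We close the introduction with some notation. Discs in $\R^2$ are denoted by
$B_r(x)$, and $B_r:=B_r(0)$ unless stated otherwise. Given $x,z\in\R^2$ we always
write $y=x+z$ and $\omega=z/|z|$. For a $C^1$-function $w$ let
\begin{gather*}
 Kw(x,z):=\frac{w(y)-w(x)-\nabla w(x)z}{|z|^2},\\
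 Pw(x,z):=(\nabla w(x),\nabla w(y)),\qquad Jw:=(Kw,Pw).
\end{gather*}
The difference operator $\Delta_hf:=f(\cdot+h)-f$ and all mollifications act on
the variable $x$ with $z$ fixed, so they commute with $J$. We put
$V(k):=|k|^{(q-2)/2}k$ and use without comment the standard inequalities
\begin{gather*}
 |V(k)-V(k')|^2\simeq(|k|+|k'|)^{q-2}|k-k'|^2\ge|k-k'|^q,\\
 \int_0^1|k+t(k'-k)|^{q-2}\dd t\simeq(|k|+|k'|)^{q-2}.
\end{gather*}
Here $\simeq$ means that the ratio lies between two positive constants.
The letters $c,C$ stand for generic positive constants.

\section{The Euler--Lagrange equation}\label{sec:EL}

We begin with three elementary facts. For $w\in W^{2,q}$ and almost all $(x,z)$,
\begin{equation}\label{eq:taylor}
 Kw(x,z)=\int_0^1(1-t)\nabla^2w(x+tz)[\omega,\omega]\dd t.
\end{equation}
For a disc $B$, a function $f\ge0$ and $t\in[0,1]$,
\begin{equation}\label{eq:segment}
 \iint_{B\times B}f((1-t)x+ty)\dd y\dd x\le4|B|\int_Bf,
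\end{equation}
as one sees by substituting in $y$ if $t\ge\frac12$ and in $x$ otherwise.
Finally, for a smooth scalar function $\chi$ we have the product rule
\begin{equation}\label{eq:product}
 \begin{gathered}
 K(\chi w)=\chi(x)Kw+R,\\
 R:=\frac{(\chi(y)-\chi(x))(w(y)-w(x))}{|z|^2}+w(x)K\chi.
 \end{gathered}
\end{equation}
The next lemma is a local form of Blatt's description of the energy
space~\cite{B}.

\begin{lemma}[Morrey estimate]\label{lem:morrey}
 Let $w\in C^1(B_\rho)$ and $x\ne x'$ in $B_{\rho/2}$. Let $B'$ be the disc of
 radius $|x-x'|/4$ about $(x+x')/2$. Then
 \begin{equation}\label{eq:gradient}
 \begin{split}
  &|\nabla w(x)-\nabla w(x')|^q\\
  &\quad\le C|x-x'|^{q-2}
  \int_{B'}\big(|Kw(x,y-x)|^q+|Kw(x',y-x')|^q\big)\dd y
 \end{split}
 \end{equation}
 and
 \begin{equation}\label{eq:morrey}
  |\nabla w(x)-\nabla w(x')|^q\le C|x-x'|^{q-4}
  \iint_{B_\rho\times B_\rho}|Kw|^q,
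 \end{equation}
 where the last integral is taken over all pairs of points in $B_\rho$.
\end{lemma}

\begin{proof}
 The map $y\mapsto|y-x|^2Kw(x,y-x)-|y-x'|^2Kw(x',y-x')$ is affine with gradient
 $\nabla w(x')-\nabla w(x)$. Estimating this gradient by the $L^q$-norm of the
 map on $B'$ gives~\eqref{eq:gradient}.

 Divide~\eqref{eq:gradient} by $|x-x'|^q$ and integrate over $x,x'$.
 If $y\in B'$ then $\frac43|y-x|\le|x-x'|\le4|y-x|$, and the integral of
 $|x-x'|^{-2}$ over these $x'$ is $2\pi\log3$. So the $q$-th power of the
 $W^{1-2/q,q}(B_{\rho/2})$-seminorm of $\nabla w$ is at most $C\iint|Kw|^q$.
 The embedding into $C^{0,1-4/q}$, see~\cite[Thm.~8.2]{DPV}, and scaling
 give~\eqref{eq:morrey}.
\end{proof}

For a matrix $p\in\R^{(n-2)\times2}$ let $\vol(p):=\det(I+p^Tp)^{1/2}$, and let
$\Pi_p$ be the projection onto the orthogonal complement of the graph of $p$.
Then $|\Pi_p(0,k)|^2=\langle(I+pp^T)^{-1}k,k\rangle$. So on the graph of a
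function $u$ the integrand of $\TP$, including both area elements, is $L(z;Ju)$,
where
\[
 L(z;k,p,p'):=\frac{\langle(I+pp^T)^{-1}k,k\rangle^{q/2}}
 {\big(1+\big|p\omega+|z|k\big|^2\big)^q}\vol(p)\vol(p').
\]
As $q>4$, this is a $C^4$-function of $(\omega,|z|,k,p,p')$. It is smooth if $q$
is even. We write $P=(p,p')$, and $DL$ is the derivative with respect to $(k,P)$.

\begin{lemma}[Structure of the integrand]\label{lem:L}
 There is $\eta=\eta(q,n)\in(0,\frac1{20})$ such that on the convex set
 $\{|p|,|p'|\le\eta,\ |z||k|\le2\eta\}$ we have
 \[
  L\simeq|k|^q,\qquad \partial_k^2L\ge c|k|^{q-2}I,\qquad
  |\partial_k^i\partial_P^jL|\le C_j|k|^{q-i}\quad(0\le i\le4,\ j\ge0),
 \]
 uniformly in $z$.
\end{lemma}

\begin{proof}
 With $b=|z|k$ we have
 $L=|z|^{-q}\langle(I+pp^T)^{-1}b,b\rangle^{q/2}\psi(\omega,b,P)$, where $\psi$
 is smooth and positive. This gives the first and the last claim. In the Hessian
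 of $|z|^qL$ with respect to $b$, the term without derivatives of $\psi$ is at
 least $c|b|^{q-2}I$, and the others are $O(|b|^{q-1})$.
\end{proof}

Suppose that $w_0,w_1$ have gradients bounded by $\eta$ on a disc. For pairs of
points in this disc put
\begin{equation}\label{eq:Lbar}
 \bar L:=\int_0^1D^2L(z;(1-t)Jw_0+tJw_1)\dd t,\qquad M:=|Kw_0|+|Kw_1|.
\end{equation}
Then $DL(z;Jw_1)-DL(z;Jw_0)=\bar L[J(w_1-w_0),\,\cdot\,]$, and the blocks of
$\bar L$ satisfy
\begin{equation}\label{eq:blocks}
 \bar L_{kk}\simeq M^{q-2}I,\qquad|\bar L_{kP}|\le CM^{q-1},\qquad
 |\bar L_{PP}|\le CM^q.
\end{equation}

From now on $\Sigma$ is stationary. Fix any point of $\Sigma$. After a similarity
transformation, which only changes $\lambda$, this point is the origin and
$\Sigma\cap(B_{10}\times\{|\xi|<10\})$ is the graph of a function
\begin{equation}\label{eq:chart}
 u\in C^1(B_{10},\R^{n-2}),\qquad u(0)=0,\quad\nabla u(0)=0,\quad|\nabla u|\le\eta.
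\end{equation}
By Lemma~\ref{lem:L}, $|Ku|^q$ is integrable over $x,y\in B_{10}$. By
Lemma~\ref{lem:morrey}, $u\in C^{1,1-4/q}(B_5)$.

Fix a radial $\zeta\in C_c^\infty(B_2,[0,1])$ with $\zeta=1$ on $B_1$, and let
$\zeta_d:=\zeta(\cdot/d)$ for $d\in(0,1]$. For $Y\in\Sigma$ put
$\tilde\zeta_d(x,Y):=\zeta_d(y-x)$ if $Y=(y,u(y))$ lies on the graph, and
$\tilde\zeta_d(x,Y):=0$ otherwise. For $X=(x,\xi)$ with $|x|\le3$, $|\xi|\le1$
and for $|p|\le1$ we define
\[
 g_d(x,\xi,p):=\vol(p)\bigg(\lambda+\int_\Sigma(1-\tilde\zeta_d)
 \frac{|\Pi_p(Y-X)|^q+|\Pi_Y(Y-X)|^q}{|Y-X|^{2q}}\dd\Ha(Y)\bigg).
\]
Only points with $|Y-X|\ge d$ contribute. Therefore
\begin{equation}\label{eq:g}
 \|g_d\|_{C^\mu}\le C_\mu d^{-q-\mu}
 \qquad\text{for $\mu\le4$, and for all $\mu$ if $q$ is even.}
\end{equation}
This uses no regularity of $\Sigma$. We write $Dg_d$ for the derivative with
respect to $(\xi,p)$. A \emph{test function} is a
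$\phi\in C^1_c(B_2,\R^{n-2})$ with $K\phi\in L^q(\R^2\times B_2)$.

\begin{proposition}[Splitting of the first variation]\label{prop:EL}
 For every $d\in(0,1]$ and every test function $\phi$,
 \begin{equation}\label{eq:EL}
 \begin{split}
  \E_d(u,\phi):={}&\iint\zeta_d(z)\,DL(z;Ju)\cdot J\phi\dd z\dd x\\
  &+\int Dg_d(x,u,\nabla u)\cdot(\phi,\nabla\phi)\dd x=0.
 \end{split}
 \end{equation}
\end{proposition}

\begin{proof}
 Let $\phi$ be smooth. In~\eqref{eq:stat} take
 $\Xi(x,\xi)=(0,\psi(\xi)\phi(x))$, where $\psi=1$ for $|\xi|\le1$ and $\psi=0$
 for $|\xi|\ge2$. This replaces $u$ by $u+t\phi$ and fixes the rest of $\Sigma$.
 Split the energy by the weight which equals $\zeta_d(y-x)$ if both points lie on
 the graph and vanishes otherwise. The weight does not depend on $t$.

 The weighted part can be differentiated under the integral, with majorant
 $C(1+|Ku|^q)$. This gives the first term. The other part has a non-singular
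 integrand. Differentiating it with respect to each of the two points and adding
 the variation of $\lambda\Ha$ gives the second term.

 For general $\phi$ we mollify. Then $K\phi$ is approximated in $L^q$ and $P\phi$
 uniformly. This suffices since $\partial_kL\in L^{q/(q-1)}$ and
 $\partial_PL\in L^1$.
\end{proof}

\begin{remark}[Minimizers]\label{rem:min}
 The derivative in~\eqref{eq:stat} exists for every surface of finite energy.
 Indeed, the deformed chord is $(I+tD\Xi(X))(Y-X)+t\,O(|Y-X|^2)$, and
 $I+tD\Xi(X)$ maps the old tangent plane to the new one. So the normal part of
 the chord and its $t$-derivative are bounded by $C(|\Pi_X(Y-X)|+|Y-X|^2)$,
 and dominated convergence applies.

 A minimizer of given area in an isotopy class also minimizes the scale-invariant
 product $\TP\cdot(\Ha)^{(q-4)/2}$ there. Hence it is stationary with
 $\lambda=\frac{q-4}2\TP(\Sigma)/\Ha(\Sigma)$.
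\end{remark}

\section{Integrability of the curvature}\label{sec:int}

Differentiating the equation will give control of $\nabla_xV(Ku)$ in $L^2$.
The following pointwise inequality turns this into a bound on $\nabla^2u$.
It is here that the dimension two enters.

\begin{lemma}[A Hardy-type inequality]\label{lem:hardy}
 If $w$ is smooth near $\overline{B_1(x)}$, then
 \[
  |\nabla^2w(x)|^q\le C\sup_{|z|=1}|Kw(x,z)|^q
  +C\int_{B_1}|Kw(x,z)|^{q-2}|\nabla_xKw(x,z)|^2\dd z.
 \]
\end{lemma}

\begin{proof}
 Fix a unit vector $\omega$. Let $k(r):=Kw(x,r\omega)$, which tends to
 $k(0):=\frac12\nabla^2w(x)[\omega,\omega]$ as $r\to0$, and let $b:=k-k(0)$.
 Since $(r^2k)'=\partial_\omega w(x+r\omega)-\partial_\omega w(x)$, we have
 \[
  r\,(\omega\cdot\nabla_x)Kw(x,r\omega)=\frac{(r^2k)'}r-2k(0)=2b+rb'.
 \]
 Put $F(\sigma):=\int_0^\sigma(|k(0)|-s)_+^{q-2}s\dd s$. From
 $|2b+rb'|^2\ge8r\langle b,b'\rangle$ and $|k|\ge|k(0)|-|b|$ we obtain
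 \[
  \int_0^1|k|^{q-2}|\nabla_xKw|^2\,r\dd r
  \ge8\int_0^1(|k(0)|-|b|)_+^{q-2}\langle b,b'\rangle\dd r=8F(|b(1)|).
 \]
 Either $|k(0)|\le2|k(1)|$, or $|b(1)|\ge\frac12|k(0)|$ and the right-hand side
 is at least $c|k(0)|^q$. Integration over $\omega$ finishes the proof.
\end{proof}

In the rest of this section constants may depend on $\Sigma$ and on the
chart~\eqref{eq:chart}. We abbreviate $k:=Ku$ and $V:=V(k)$. Fix
$\eps\in(0,\frac1{100})$ and set
\[
 \D(s):=1+\eps^{-2}\sup_{|h|\le\eps}\int_{B_s}\int_{B_1}|\Delta_hV|^2\dd z\dd x,
 \qquad 0<s\le2.
\]
Finite energy gives $\D\le C\eps^{-2}$. We want a bound independent of $\eps$.
A superscript $\eps$ denotes convolution with a standard mollifier supported in
$B_{\eps/2}$.

\begin{lemma}\label{lem:Lq}
 If $|h|\le\eps$ and $s\le\frac32$, then
 $\|\Delta_h\nabla u\|_{L^q(B_s)}^q\le C\eps^q\,\D(s+3\eps)$.
\end{lemma}

\begin{proof}
 Let $B=B_{\eps/2}(x)$ and suppress the variable $z$. For every $x''\in B$,
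 \[ |\nabla k^\eps(x)|^2\le C\eps^{-2}\fint_B|k(x')-k(x'')|^2\dd x'. \]
 Multiply by $|k(x'')|^{q-2}$ and average over $x''$. By Jensen's inequality,
 \[
  |k^\eps(x)|^{q-2}|\nabla k^\eps(x)|^2
  \le C\eps^{-2}\fint_B\fint_B|V(x')-V(x'')|^2\dd x'\dd x''.
 \]
 As $k^\eps=Ku^\eps$, Lemma~\ref{lem:hardy} yields
 $\|\nabla^2u^\eps\|^q_{L^q(B_{s+2\eps})}\le C\D(s+3\eps)$.
 Moreover $|k-k^\eps|^q(x)\le C\fint_B|V(x')-V(x)|^2\dd x'$.
 With~\eqref{eq:taylor} applied to $u^\eps$, these two estimates give
 \[
  \int_{B_{s+\eps}}\int_{B_\eps}|k|^q\dd z\dd x\le C\eps^2\D(s+3\eps).
 \]
 By~\eqref{eq:gradient}, $\|\Delta_h\nabla u\|^q_{L^q(B_s)}$ is at most
 $C\eps^{q-2}$ times the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
 Let $1\le s<t\le\frac32$ and $d:=(t-s)/10$. We claim that
 \begin{equation}\label{eq:D}
  \D(s)\le Cd^{-\kappa}\D(t)^{\frac12+\frac2q}
 \end{equation}
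 with some $\kappa=\kappa(q)\ge2$. If $d\le\eps$, this follows from
 $\D\le C\eps^{-2}$. So let $d>\eps$ and $|h|\le\eps$, and put $w:=\Delta_hu$.
 Note that $|w|\le\eps$. Choose $\chi\in C_c^\infty(B_{s+d},[0,1])$ with $\chi=1$
 on $B_s$ and $|\nabla^j\chi|\le Cd^{-j}$ for $j=1,2$. By~\eqref{eq:product},
 $\Delta_{-h}(\chi w)$ is a test function. Inserting it into~\eqref{eq:EL} gives
 \begin{equation}\label{eq:tested}
  \iint_\Omega\zeta_d\,\bar L[Jw,J(\chi w)]\dd z\dd x
  =-\int\Delta_h\big[Dg_d(\cdot,u,\nabla u)\big]\cdot(\chi w,\nabla(\chi w))\dd x.
 \end{equation}
 Here $\Omega:=\{x\in B_{s+3d},\,z\in B_{2d}\}$, and $\bar L,M$ are given
 by~\eqref{eq:Lbar} for $u$ and $u(\cdot+h)$. By~\eqref{eq:g} and
 Lemma~\ref{lem:Lq}, the right-hand side is at most
 $Cd^{-\kappa}\eps^2\D(t)^{2/q}$.

 For the left-hand side let
 \[
  \Gamma(x,z):=\eps+|\nabla w(x)|+|\nabla w(y)|
  +\int_0^1|\nabla w(x+\sigma z)|\dd\sigma.
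 \]
 The H\"older continuity of $\nabla u$ and Lemma~\ref{lem:Lq} show that, on
 $\Omega$,
 \begin{equation}\label{eq:Gamma}
  \Gamma\le C\eps^{1-4/q},\qquad
  \|\Gamma(\cdot,z)\|_{L^q(B_{s+3d})}\le C\eps\,\D(t)^{1/q}.
 \end{equation}
 The quantities $Pw$, $P(\chi w)$ and the term $R$ in~\eqref{eq:product} are
 bounded by $Cd^{-2}\Gamma$. Since $|\Delta_hV|^2\simeq M^{q-2}|Kw|^2$, we get
 from~\eqref{eq:blocks}
 \begin{equation}\label{eq:monotone}
 \begin{split}
  \bar L[Jw,J(\chi w)]\ge{}&c\chi(x)|\Delta_hV|^2\\
  &-Cd^{-2}\Big(|\Delta_hV|(1+M^q)^{1/2}\Gamma+(1+M^q)\Gamma^2\Big).
 \end{split}
 \end{equation}
 Next we show that
 \begin{equation}\label{eq:error}
  \iint_\Omega(1+M^q)\Gamma^2\dd z\dd x\le C\eps^2\D(t)^{4/q}.
 \end{equation}
 We have $M^q\le C(|V^\eps|^2+|V-V^\eps|^2+|\Delta_hV|^2)$. By the first bound
 in~\eqref{eq:Gamma}, the last two terms contribute at most
 $C\eps^{2-8/q}\eps^2\D(t)$. This is of the required size because
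 $\D^{1-4/q}\le C\eps^{-2+8/q}$.

 For the first term we use the Gagliardo--Nirenberg inequality
 \[
  \|f\|_{L^{2q/(q-2)}}^2\le C\|f\|_{L^2}^{2-4/q}\|f\|_{W^{1,2}}^{4/q}
  \qquad\text{on }B_{s+3d}.
 \]
 As $\|V^\eps\|^2_{L^2(\Omega)}\le C$ and
 $\|\nabla_xV^\eps\|^2_{L^2(\Omega)}\le C\D(t)$, H\"older's inequality in $z$
 gives $\int_{B_{2d}}\|V^\eps(\cdot,z)\|^2_{L^{2q/(q-2)}}\dd z\le C\D(t)^{2/q}$.
 H\"older's inequality in $x$ and the second bound in~\eqref{eq:Gamma} now
 prove~\eqref{eq:error}.

 From~\eqref{eq:tested}, \eqref{eq:monotone}, \eqref{eq:error} and the
 Cauchy--Schwarz inequality we obtain
 \[
  \int_{B_s}\int_{B_d}|\Delta_hV|^2\dd z\dd x
  \le Cd^{-\kappa}\eps^2\D(t)^{\frac12+\frac2q}.
 \]
 For $d\le|z|\le1$ the definition of $K$ directly gives
 $|\Delta_hV|^2\le Cd^{-\kappa}(\eps+|\nabla w(x)|)^2$, and Lemma~\ref{lem:Lq}
 applies once more. This proves~\eqref{eq:D}.

 Since $q>4$, the exponent in~\eqref{eq:D} is less than one. Young's inequality
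 gives $\D(s)\le\frac12\D(t)+C(t-s)^{-\kappa'}$ for some $\kappa'$ and all
 $1\le s<t\le\frac32$. As $\D$ is bounded, the usual iteration
 lemma~\cite[Lemma~6.1]{G} shows that $\D(1)\le C$, independently of $\eps$.
 Lemma~\ref{lem:Lq} with $\eps=|h|$ now yields
 $\|\Delta_h\nabla u\|_{L^q(B_{1/2})}\le C|h|$ for small $h$.
 Hence $u\in W^{2,q}(B_{1/2})$.
\end{proof}

\section{Continuity of the curvature}\label{sec:cont}

We center the chart~\eqref{eq:chart} at a curved point. The second fundamental
form evaluated on the coordinate vectors is $\Pi_{\nabla u}(0,\partial_{ij}u)$,
and $\nabla u$ is continuous. So $0$ is an $L^q$-Lebesgue point of $\nabla^2u$
with some value $A_0\ne0$. Let $k_0(\omega):=\frac12A_0[\omega,\omega]$ and
\[
 \beta(x_0,\rho):=\bigg(\rho^{-4}\iint_{B_\rho(x_0)\times B_\rho(x_0)}
 |Ku-k_0|^q\dd y\dd x\bigg)^{1/q}.
\]
By~\eqref{eq:taylor} and~\eqref{eq:segment}, $\beta(0,\rho)\to0$ as $\rho\to0$.

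The leading part of the equation will be given by the bilinear form
\[
 a(S,T):=\int_{\mathbb S^1}(D^2|\cdot|^q)(k_0(\omega))[S\omega,T\omega]\dd\omega,
 \qquad S,T\in\R^{(n-2)\times2}.
\]
Since $k_0$ has only finitely many zeros on $\mathbb S^1$, it is coercive:
\begin{equation}\label{eq:coercive}
 a(S,S)\ge q\int_{\mathbb S^1}|k_0(\omega)|^{q-2}|S\omega|^2\dd\omega\ge c|S|^2.
\end{equation}

Fix $\alpha\in(0,1)$. In this section $c,C$ depend only on $q,n,\alpha,A_0$.
We will choose a small $\delta>0$ depending on the same data. Then we choose
$d\in(0,\delta]$ such that
\begin{equation}\label{eq:d}
 |\nabla u|\le\delta\ \text{ on }B_{16d},\qquad
 \beta(0,\rho)\le\tfrac\delta2\ \text{ for }\rho\le16d.
\end{equation}
Constants $C_d\ge1$ may in addition depend on $d$ and $\Sigma$. Up to and
including Proposition~\ref{prop:decay} we consider a point $x_0$ with $|x_0|\le d$
and a radius $r_*\in(0,d)$ such that
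\begin{equation}\label{eq:H}
 \beta(x_0,\rho)\le\delta\qquad\text{for all }\rho\in[r_*,8d].
\end{equation}
All discs are now centered at $x_0$. No constant depends on $x_0$ or $r_*$.

Let $Q_\rho$ be the orthogonal projection of $u$ in $L^2(B_\rho)$ onto the
polynomials of degree at most two. We set
\begin{gather*}
 \jet w:=(\rho^{-2}w,\rho^{-1}\nabla w),\qquad
 e_\rho(w):=\rho^{-1}\|\jet w\|_{L^2(B_\rho)},\qquad
 \Lambda(\rho):=\log\tfrac1\rho,\\
 N(\rho):=\bigg(\rho^{-4}\iint_{B_\rho\times B_\rho}
 |V(Ku)-V(KQ_\rho)|^2\dd y\dd x\bigg)^{1/2},
\end{gather*}
and we define the \emph{excess} and its weighted supremum by
\[
 \Phi(\rho):=e_\rho(u-Q_\rho)+\Lambda(\rho)^{-1/2}N(\rho),\qquad
 H:=\max\Big(1,\sup_{r_*\le\rho\le4d}\rho^{-\alpha}\Phi(\rho)\Big).
\]
Our aim is to bound $H$ independently of $r_*$.

\begin{lemma}[Comparison of scales]\label{lem:scales}
 For $r_*\le r\le\rho\le4d$ we have $\Phi(\rho)\le C$ and
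 \begin{gather}
  \sup_{B_\rho}|\jet{u-Q_r}|\le C\delta,\qquad
  |\nabla^2Q_r-A_0|\le C\beta(x_0,2r),\label{eq:pointwise}\\
  e_\rho(u-Q_r)+|\nabla^2Q_r-\nabla^2Q_\rho|\le CH\rho^\alpha.\label{eq:telescope}
 \end{gather}
\end{lemma}

\begin{proof}
 Let $\tilde Q$ be the quadratic polynomial with Hessian $A_0$ which agrees with
 $u$ to first order at $x_0$. By~\eqref{eq:morrey},
 $|\jet{u-\tilde Q}|\le C\beta(x_0,2\rho)$ on $B_\rho$. For polynomials $Q$ of
 degree at most two,
 \begin{equation}\label{eq:poly}
  \rho^{-3}\|Q\|_{L^2(B_\rho)}\simeq e_\rho(Q)\simeq\sup_{B_\rho}|\jet Q|
  \simeq\frac{|Q(x_0)|}{\rho^2}+\frac{|\nabla Q(x_0)|}\rho+|\nabla^2Q|,
 \end{equation}
 and the last expression is non-increasing in $\rho$. Since $Q_r-\tilde Q$ is the
 projection of $u-\tilde Q$ in $L^2(B_r)$, we get~\eqref{eq:pointwise}.
 Together with~\eqref{eq:H} this gives $\Phi\le C$.

 For radii $\sigma/2\le\sigma'\le\sigma$ in $[r_*,4d]$ the triangle inequality
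 yields $e_{\sigma'}(Q_\sigma-Q_{\sigma'})\le CH\sigma^\alpha$. Summing over dyadic
 radii between $r$ and $\rho$ and using~\eqref{eq:poly}
 gives~\eqref{eq:telescope}.
\end{proof}

In particular $H<\infty$, and $|\nabla Q_r|\le C\delta\le\eta$ on $B_{5d}$ if
$\delta$ is small. Given $r\in[r_*,d/4]$ we abbreviate
\[
 Q:=Q_r,\quad v:=u-Q,\quad\Lambda:=\Lambda(r),\quad\eps:=Hr^\alpha\ge r,\quad
 \tau=\tau(r):=\delta+C_d\Lambda^{-1/2}.
\]
Let $\bar L,M$ be given by~\eqref{eq:Lbar} for $Q$ and $u$, and put
\[
 [\phi]_r^2:=r^{-4}\iint_{B_{2r}\times B_{2r}}M^{q-2}|K\phi|^2\dd y\dd x.
\]
By~\eqref{eq:H}, Lemma~\ref{lem:scales} and the local Lipschitz continuity of $V$,
\begin{equation}\label{eq:M}
 \begin{gathered}
 r^{-4}\iint_{B_{2r}\times B_{2r}}M^q\dd y\dd x\le C,\\
 [v]_r\le CN(2r)+C|\nabla^2Q_r-\nabla^2Q_{2r}|\le C\Lambda^{1/2}\eps.
 \end{gathered}
\end{equation}
The next statement loosely resembles the decomposition in~\cite[Sect.~4]{BR}.

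\begin{proposition}[Decomposition at scale $r$]\label{prop:dec}
 Let $\phi$ be a test function supported in $B_r$ with $\int\phi=0$ and
 $|\nabla\phi|\le r$. Then
 \begin{multline*}
  r^{-4}\bigg|\int a(\nabla v,\nabla\phi)\dd x
  +\frac1\Lambda\iint_{B_{2r}\times B_{2r}}\bar L_{kk}[Kv,K\phi]\dd y\dd x\bigg|\\
  \le C\tau\eps\big(e_r(\phi)+\Lambda^{-1/2}[\phi]_r+r\big).
 \end{multline*}
\end{proposition}

\begin{proof}
 We write $0=\E_d(u,\phi)=\E_d(Q,\phi)+I_1+I_2+I_3$. Here $I_1$ is the difference
 of the terms containing $g_d$. The difference of the double integrals is
 $I_2+I_3$, where $I_2$ comes from the pairs with both points in $B_{2r}$ and
 $I_3$ from all other pairs. We will use that $\int|\phi|\le Cr^4e_r(\phi)$.

 \emph{Step 1: the polynomial.}
 As $KQ$ does not depend on $x$, the map $x\mapsto DL(z;JQ)$ is smooth, with
 derivatives bounded uniformly in $z$. For smooth $\phi$ we
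 insert~\eqref{eq:taylor} and integrate by parts in $x$. Since $g_d\in C^3$, we
 find $\E_d(Q,\phi)=\int f\cdot\phi$, where $f$ has Lipschitz constant $C_d$ on
 $B_r$. By approximation this holds for all test functions supported in $B_r$.
 Using $\int\phi=0$ we get
 \[ r^{-4}|\E_d(Q,\phi)|\le C_d\,r\,e_r(\phi). \]

 \emph{Step 2: distant pairs.}
 From~\eqref{eq:g} we have $r^{-4}|I_1|\le C_d\,e_r(v)e_r(\phi)\le C_d\,\eps\,e_r(\phi)$.

 \emph{Step 3: close pairs.}
 For $x,y\in B_{2r}$ we have $\zeta_d=1$, so $I_2=\iint\bar L[Jv,J\phi]$.
 Moreover $|Pv|,|P\phi|\le Cr$. By~\eqref{eq:blocks}, \eqref{eq:M} and the
 Cauchy--Schwarz inequality,
 \[
  r^{-4}\bigg|I_2-\iint_{B_{2r}\times B_{2r}}\bar L_{kk}[Kv,K\phi]\bigg|
  \le Cr\big(\Lambda^{1/2}\eps+[\phi]_r+r\big).
 \]

 \emph{Step 4: intermediate pairs.}
 A pair contributes to $I_3$ only if one of its points, which we call $x$, lies in
 $B_r$, and the other one, $y$, satisfies $\rho:=|y-x_0|\in[2r,3d]$. Fix $y$. For
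 a function $w$, add up $\zeta_dL(\,\cdot\,;J(Q+w))$ for the two orderings of the
 pair. The sum depends only on
 \[
  \hat x:=\frac{x-x_0}\rho,\qquad U=(\xi,S):=\jet w(x),\qquad
  U'=(\xi',S'):=\jet w(y),
 \]
 and we denote it by $\ell_y(\hat x,U,U')$. With $\hat z:=(y-x)/\rho$, the argument
 of $L$ for the ordering $(x,y)$ is
 \[
  \Big(\tfrac12\nabla^2Q[\omega,\omega]+\frac{\xi'-\xi-S\hat z}{|\hat z|^2},\
  \nabla Q(x)+\rho S,\ \nabla Q(y)+\rho S'\Big).
 \]
 The other ordering is obtained by exchanging the two points. For
 $|\hat x|\le\frac12$ we have $\frac12\le|\hat z|\le\frac32$. Since also
 $\rho\le3d$, it follows that
 \begin{equation}\label{eq:ell}
  \|\ell_y\|_{C^4}\le C\qquad\text{on }\{|\hat x|\le\tfrac12,\ |U|,|U'|\le1\}.
 \end{equation}
 Except in the first entry displayed above, $S$ occurs only with the factor
 $\rho$. Furthermore $\rho$, $|\nabla Q|$ and $|\nabla^2Q-A_0|$ are at most
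 $C\delta$, and $L=|k|^q$ for $|z|=0$, $P=0$. Hence
 \begin{equation}\label{eq:ellSS}
 \begin{split}
  \partial_S^2\ell_y(0,0,0)[S,T]={}&\zeta_d(y-x_0)\,
  (D^2|\cdot|^q)(k_0(\omega))[S\omega,T\omega]\\&+O(\delta|S||T|),
 \end{split}
 \end{equation}
 where now $\omega=(y-x_0)/\rho$. We have $I_3=I_3'+I_3''$ with
 \begin{align*}
  I_3'&:=\iint\big[\partial_U\ell_y(\hat x,\jet v(x),\jet v(y))
   -\partial_U\ell_y(\hat x,0,\jet v(y))\big]\cdot\jet\phi(x)\dd x\dd y,\\
  I_3''&:=\iint\big[\partial_U\ell_y(\hat x,0,\jet v(y))
   -\partial_U\ell_y(\hat x,0,0)\big]\cdot\jet\phi(x)\dd x\dd y.
 \end{align*}

 By~\eqref{eq:pointwise} and~\eqref{eq:ell}, the bracket in $I_3'$ equals
 \[ \big(\partial_U^2\ell_y(0,0,0)+O(\delta+r/\rho)\big)\jet v(x). \]
 The main term in~\eqref{eq:ellSS} is thus paired with $\nabla v(x)$ and
 $\nabla\phi(x)$ and integrated against $\rho^{-2}\dd y$. This produces
 $(\Lambda+O(\log\frac1d))\,a(\nabla v,\nabla\phi)$. All other terms of the
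 integrand, including those containing $v(x)$ or $\phi(x)$, are bounded by
 \[
  C\rho^{-2}\Big(\delta+\frac r\rho\Big)\Big(\frac{|v|}r+|\nabla v|\Big)
  \Big(\frac{|\phi|}r+|\nabla\phi|\Big).
 \]
 Therefore
 \[
  r^{-4}\Big|I_3'-\Lambda\int a(\nabla v,\nabla\phi)\Big|
  \le(C\delta\Lambda+C_d)\,\eps\,e_r(\phi).
 \]

 By~\eqref{eq:ell}, the bracket in $I_3''$ is a function of $\hat x$ with
 $C^2$-norm at most $C|\jet v(y)|$. After an integration by parts, the integral
 over $x$ becomes $\rho^{-2}\int f_y(\hat x)\cdot\phi(x)\dd x$, where $f_y$ has
 Lipschitz constant $C|\jet v(y)|$. We subtract $f_y(0)$, using $\int\phi=0$, and
 apply~\eqref{eq:telescope} on dyadic annuli. As $\alpha<1$, this gives
 \begin{align*}
  r^{-4}|I_3''|&\le Ce_r(\phi)\int_{2r\le\rho\le3d}\frac r{\rho^3}|\jet v(y)|\dd y\\
  &\le Ce_r(\phi)\sum_{j\ge1}2^{-j}H(2^jr)^\alpha\le C\eps\,e_r(\phi).
 \end{align*}

 We add the estimates, divide by $\Lambda$ and use $r\le\eps$.
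\end{proof}

\begin{proposition}[Decay of the excess]\label{prop:decay}
 If $\delta=\delta(q,n,\alpha,A_0)$ is small enough, then $H\le H_0$ with a
 constant $H_0$ that does not depend on $x_0$ and $r_*$.
\end{proposition}

\begin{proof}
 Let $\theta\in(0,\frac14)$, $r\le d/4$ and $s:=\theta r\ge r_*$.

 \emph{Step 1: approximation.}
 We apply Proposition~\ref{prop:dec} at scale $r$ to $\phi\in C_c^\infty(B_r)$ with
 $\int\phi=0$ and $|\nabla^2\phi|\le1$. Then $e_r(\phi)+[\phi]_r\le C$.
 By~\eqref{eq:M}, the term containing $\bar L_{kk}$ is at most
 $C\Lambda^{-1}[v]_r[\phi]_r\le C\tau\eps$. So
 \[ r^{-4}\Big|\int a(\nabla v,\nabla\phi)\Big|\le C\tau(r)Hr^\alpha. \]
 Now apply Lemma~\ref{lem:approx} to $r^{-2}v(x_0+r\,\cdot)$, whose
 $W^{1,2}$-norm on the unit disc is $e_r(v)\le Hr^\alpha$. We obtain
 \begin{equation}\label{eq:step1}
  s^{-3}\|u-Q_{2s}\|_{L^2(B_{2s})}
  \le\big(C\theta^{1-\alpha}+C_\theta\tau(r)\big)Hs^\alpha.
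 \end{equation}

 \emph{Step 2: Caccioppoli inequality.}
 In this step $v,\Lambda,\eps,\tau,M,\bar L$ refer to the scale $2s$. Choose
 $\chi\in C_c^\infty(B_{2s},[0,1])$ with $\chi=1$ on $B_s$ and
 $|\nabla^j\chi|\le Cs^{-j}$ for $j=1,2$. Let
 \[ \phi:=\chi^2(v-\bar v),\qquad \bar v:=\textstyle\int\chi^2v\big/\int\chi^2. \]
 Then $\int\phi=0$ and $e_{2s}(\phi)\le C\eps$. By~\eqref{eq:pointwise},
 $|\nabla\phi|\le C\delta s\le2s$. From~\eqref{eq:coercive} and Young's
 inequality,
 \[
  \int a(\nabla v,\nabla\phi)\ge c\int_{B_s}|\nabla v|^2-Cs^{-2}\int_{B_{2s}}|v|^2.
 \]
 By~\eqref{eq:product} we have $K\phi=\chi^2(x)Kv+R$, where for $x,y\in B_{4s}$
 \[
  |R|\le\frac Cs\int_0^1|\nabla v(x+tz)|\dd t+\frac C{s^2}|v(x)-\bar v|\le C\delta.
 \]
 By~\eqref{eq:segment} and~\eqref{eq:telescope}, $s^{-4}\iint|R|^2\le C\eps^2$,
 the integral being taken over $x,y\in B_{4s}$. Since
 $M^{q-2}\le C+M^{q-2}|Kv|^2$, we infer from~\eqref{eq:M} that
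 \[
  s^{-4}\iint M^{q-2}|R|^2\le C(1+\delta^2\Lambda)\eps^2.
 \]
 Consequently $[\phi]_{2s}\le C\Lambda^{1/2}\eps$ and
 $\Lambda^{-1}s^{-4}\iint|\bar L_{kk}[Kv,R]|\le C\tau\eps^2$. The remaining term
 $\chi^2\bar L_{kk}[Kv,Kv]$ is non-negative. So Proposition~\ref{prop:dec} gives
 \[
  s^{-4}\int_{B_s}|\nabla v|^2+\frac{s^{-4}}\Lambda\iint_{B_s\times B_s}M^{q-2}|Kv|^2
  \le Cs^{-6}\int_{B_{2s}}|v|^2+C\tau\eps^2.
 \]
 As $Q_s-Q_{2s}$ is the projection of $v$ in $L^2(B_s)$, we may
 use~\eqref{eq:poly} to replace $Q_{2s}$ by $Q_s$ on the left. Thus
 \begin{equation}\label{eq:step2}
  \Phi(s)\le Cs^{-3}\|u-Q_{2s}\|_{L^2(B_{2s})}+C\tau(2s)^{1/2}Hs^\alpha.
 \end{equation}

 \emph{Step 3: choice of constants.}
 Since $\tau(2s)\le\tau(r)$, the estimates~\eqref{eq:step1} and~\eqref{eq:step2}
 give
 \[
  s^{-\alpha}\Phi(s)\le\big(C\theta^{1-\alpha}+C_\theta\tau(r)+C\tau(r)^{1/2}\big)H.
 \]
 Recall that $\tau(r)\to\delta$ as $r\to0$. We choose first $\theta$, then
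 $\delta$, then $d$ as in~\eqref{eq:d}, and finally $r_1\le d/4$, such that the
 bracket is at most $\frac12$ for $r\le r_1$. Then $s^{-\alpha}\Phi(s)\le H/2$ for
 $r_*\le s\le\theta r_1$. For larger $s$ we use $\Phi\le C$. As $H$ is finite,
 $H\le H_0:=\max(1,C(\theta r_1)^{-\alpha})$.
\end{proof}

It remains to show that~\eqref{eq:H} persists at all scales.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
 Let $r_2\in(0,d)$ and $|x_0|\le r_2$. For $\rho\ge r_2$ we have
 $\beta(x_0,\rho)\le2\beta(0,2\rho)$. So~\eqref{eq:H} holds with $r_*=r_2$
 by~\eqref{eq:d}. Let now $r_*$ be the infimum of all radii for
 which~\eqref{eq:H} holds, and suppose that $r_*>0$. By continuity, \eqref{eq:H}
 holds for $r_*$ and $\beta(x_0,r_*)=\delta$. Lemma~\ref{lem:scales} and
 Proposition~\ref{prop:decay} give
 \begin{align*}
  \delta&\le CN(r_*)^{2/q}+C|\nabla^2Q_{r_*}-\nabla^2Q_{r_2}|+C|\nabla^2Q_{r_2}-A_0|\\
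  &\le C\sup_{\rho\le r_2}\big(\Lambda(\rho)^{1/2}H_0\rho^\alpha\big)^{2/q}
  +CH_0r_2^\alpha+C\beta(0,4r_2).
 \end{align*}
 This is impossible for small $r_2$. Fixing such an $r_2$, we conclude that
 \[
  \|u-Q_\rho\|_{L^2(B_\rho(x_0))}\le H_0\rho^{3+\alpha}
  \qquad\text{for all }|x_0|\le r_2,\ 0<\rho\le4d.
 \]
 By Campanato's characterization of H\"older spaces through polynomial
 approximation~\cite{Ca}, $u$ is of class $C^{2,\alpha}$ near $0$. Then
 $\nabla^2u(0)=A_0\ne0$, so all nearby points are curved. The curved point and
 $\alpha$ were arbitrary, and the theorem follows.
\end{proof}

\section{Partial regularity}\label{sec:main}

We keep the chart centered at a curved point. Discs are again centered at $0$, and
constants may depend on $\Sigma$. By Theorem~\ref{thm:cont}
and~\eqref{eq:coercive} there is a small $d_0>0$ such that
$u\in C^{2,1/2}(\overline{B_{4d_0}})$ and
\begin{equation}\label{eq:nondeg}
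 \int_{\mathbb S^1}|Ku(x,r\omega)|^{q-2}|S\omega|^2\dd\omega\ge c|S|^2
 \qquad\text{for }x\in B_{d_0},\ 0<r\le d_0.
\end{equation}

\begin{lemma}[Ellipticity of the local term]\label{lem:elliptic}
 For all sufficiently small $d$ and all $x\in B_{d_0}$,
 \[ \partial_p^2g_d(x,u(x),\nabla u(x))[S,S]\ge|S|^2. \]
\end{lemma}

\begin{proof}
 Let $d\le d_0/2$. The difference $(g_d-g_{d_0})(x,\xi,p)$ is the integral over
 $z$, with the weight $\zeta_{d_0}-\zeta_d\ge0$, of
 \[
  L\Big(z;\frac{u(y)-\xi-pz}{|z|^2},p,\nabla u(y)\Big)
  +L\Big(-z;\frac{\xi-u(y)+\nabla u(y)z}{|z|^2},\nabla u(y),p\Big).
 \]
 Since $Ku$ is bounded, the second derivative of this sum with respect to $p$ at
 $(u(x),\nabla u(x))$ is
 $|z|^{-2}\partial_k^2L(z;Ju)[S\omega,S\omega]+O(|z|^{-1}|S|^2)$.
 By Lemma~\ref{lem:L} and~\eqref{eq:nondeg} we get
 $\partial_p^2g_d[S,S]\ge(c\log\frac{d_0}{2d}-C)|S|^2$.
\end{proof}

We bootstrap in the local Besov spaces $B^t:=B^t_{2,\infty,\mathrm{loc}}(B_{d_0})$,
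$t>0$, and need three facts from~\cite[Sect.~2.3.8, 2.5.12, 2.7.1]{T}. First, for
any integer $l>t$, a function $f\in L^2_{\mathrm{loc}}$ lies in $B^t$ if and only
if $\|\Delta_h^lf\|_{L^2}=O(|h|^t)$ on compact subsets. Second, such an $f$ lies in
$B^{t+1}$ if and only if $\nabla f\in B^t$. Third, $\bigcap_tB^t=C^\infty$.

\begin{proposition}[Gain of regularity]\label{prop:gain}
 Let $q$ be even and $t\ge\frac32$, and let $\mu\ge2t+1$ be an integer. Put
 $\gamma:=\frac1{4(q+\mu+1)}$. If $\nabla u\in B^t$, then
 $\nabla u\in B^{t+\gamma/2}$.
\end{proposition}

\begin{proof}
 Fix an integer $l>t+1$ and $\chi\in C_c^\infty(B_{d_0},[0,1])$. For small $h$ set
 \[
  m:=l\mu,\qquad w:=\Delta_h^mu,\qquad\phi:=\chi w,\qquad d:=|h|^\gamma.
 \]
 Below, $\|\cdot\|$ is the $L^2$-norm in $x$ over a fixed compact neighborhood of
 $\operatorname{supp}\chi$ in $B_{d_0}$. By assumption
 $\|\nabla^jw\|+\|\nabla^j\phi\|\le C|h|^{t+1-j}$ for $j=0,1,2$, and the same
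 holds for $\Delta_h^lu$. These bounds are also valid on slightly larger sets.
 Hence, for $|z|<2d$,
 \begin{equation}\label{eq:J}
 \begin{gathered}
  \|J\Delta_h^lu\|+\|Jw\|+\|J\phi\|\le C|z|^{-1}|h|^t,\\
  \|J\phi\|\le C|z|^{-3/4}|h|^{t-1/4}.
 \end{gathered}
 \end{equation}
 The second estimate interpolates between the first one and the bound
 $\|J\phi\|\le C|h|^{t-1}$ from~\eqref{eq:taylor}. Testing~\eqref{eq:EL} with
 $\Delta_{-h}^m\phi$ gives
 \begin{equation}\label{eq:high}
  \iint\zeta_d\,\Delta_h^m[DL(z;Ju)]\cdot J\phi
  +\int\Delta_h^m[Dg_d(\cdot,u,\nabla u)]\cdot(\phi,\nabla\phi)=0.
 \end{equation}

 The functions $Ju(\cdot,z)$ are bounded in $C^{0,1/2}$, uniformly in $z$.
 Lemma~\ref{lem:chain} with $\sigma=C|h|^{1/2}$ and~\eqref{eq:J} show that
 \[
  \big\|\Delta_h^m[DL(z;Ju)]-D^2L(z;Ju)Jw\big\|\le C|z|^{-1}|h|^{t+1/2}.
 \]
 As $|z|^{-7/4}$ is locally integrable, this difference contributes
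 $O(|h|^{2t+1/4})$ to~\eqref{eq:high}. Next write $K\phi=\chi Kw+R$ as
 in~\eqref{eq:product}. Since $\|R\|+\|Pw\|+\|P\phi\|\le C|h|^t$ and
 $\chi\,\partial_k^2L[Kw,Kw]\ge0$, we obtain from~\eqref{eq:J}
 \[
  \iint\zeta_d\,D^2L(z;Ju)[Jw,J\phi]\ge-C|h|^{2t}\int_{B_{2d}}\frac{\dd z}{|z|}
  \ge-C|h|^{2t+\gamma}.
 \]

 By~\eqref{eq:g} and the choice of $\gamma$ we have
 $\|Dg_d\|_{C^\mu}\le C|h|^{-1/4}$. We apply Lemma~\ref{lem:chain} to $F=Dg_d$ and
 $f(x)=(x,u(x),\nabla u(x))$, noting that $\Delta_h^lx=0$. The terms containing an
 undifferentiated $w$ are $O(|h|^{2t+3/4})$. So the second integral
 in~\eqref{eq:high} equals
 \[ \int\chi\,\partial_p^2g_d[\nabla w,\nabla w]+O(|h|^{2t+1/4}). \]
 Lemma~\ref{lem:elliptic} now gives
 $\int\chi|\Delta_h^m\nabla u|^2\le C|h|^{2t+\gamma}$. Since $\chi$ was arbitrary
 and $m>t+\gamma/2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
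 Let $Z$ be the set of points which are not curved and have no neighborhood in
 $\Sigma$ that lies in a plane. By Theorem~\ref{thm:cont}, $Z$ is closed and
 $\Sigma\setminus Z$ is of class $C^{2,\alpha}_{\mathrm{loc}}$ for all $\alpha<1$.
 By Theorem~\ref{thm:int} and Lebesgue's differentiation theorem, $A=0$ almost
 everywhere on $Z$. Near an interior point of $Z$ the graph function would
 therefore be affine, contrary to the definition of $Z$. So $Z$ is nowhere dense.

 Let $q$ be even. Near a curved point we have $\nabla u\in B^{3/2}$. The gain in
 Proposition~\ref{prop:gain} is bounded below as long as $t$ stays bounded.
 Hence $\nabla u\in B^t$ for every $t$, and $u$ is smooth near that point.
\end{proof}

\begin{remark}[Flat points]\label{rem:flat}
 Where $A$ vanishes, the logarithmic term is absent, and distant parts of $\Sigma$
 may decide the sign of $\partial_p^2g_d$. Their contribution can be negative.
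 For $n=3$, a horizontal plane at distance one from $X$ would contribute
 \[
  \sqrt{1+|p|^2}\int_{\R^2}
  \frac{(1+|p|^2)^{-q/2}|1-p\cdot y|^q+1}{(1+|y|^2)^q}\dd y
 \]
 to $g_d$. The Hessian of this function at $p=0$ is
 $\frac{\pi(7q-q^2-8)}{2(q-1)(q-2)}I$, which is negative definite for $q\ge6$.
 So ellipticity at flat points cannot be read off from the integrand.
 This calculation does not show that singular points exist.
\end{remark}

\appendix

\section{Approximation by quadratic polynomials}

The following is a linear form of the harmonic approximation lemma,
cf.~\cite{DS}.

\begin{lemma}\label{lem:approx}
 Let $a$ be a constant bilinear form with $a(S,S)\ge c|S|^2$. For
 $v\in W^{1,2}(B_1)$ let $\|v\|_*$ be the supremum of $\int a(\nabla v,\nabla\phi)$
 over all $\phi\in C_c^\infty(B_1)$ with $\int\phi=0$ and $|\nabla^2\phi|\le1$.
 There is $C=C(a)$, and for each $\theta\in(0,\frac14)$ there is
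 $C_\theta=C_\theta(a)$, such that
 \[
  \inf_{\deg Q\le2}\|v-Q\|_{L^2(B_{2\theta})}
  \le C\theta^4\|v\|_{W^{1,2}(B_1)}+C_\theta\|v\|_*.
 \]
\end{lemma}

\begin{proof}
 Suppose first that $\|v\|_{W^{1,2}}\le1$ and $\|v\|_*=0$. Taking
 $\phi=\partial_i\psi$ shows that $\partial_iv$ is a distributional solution of a
 homogeneous elliptic system with constant coefficients. Hence
 $|\nabla^3v|\le C$ on $B_{1/2}$. By Taylor's formula the infimum is at most
 $C_0\theta^4$ with $C_0=C_0(a)$.

 Let $C:=C_0+1$ and assume that no $C_\theta$ exists for some $\theta$. Then there
 are $v_j$ with $\|v_j\|_{W^{1,2}}=1$ and $\|v_j\|_*\to0$ for which the infimum
 exceeds $(C_0+1)\theta^4$. A subsequence converges weakly in $W^{1,2}$ and
 strongly in $L^2$. Its limit contradicts the first paragraph.
\end{proof}

\section{A chain rule for higher differences}

\begin{lemma}\label{lem:chain}
 Let $l,\mu\ge2$ be integers and $m=l\mu$. Let $F$ be of class $C^\mu$ on a convex
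 set containing the values of $f$. If $|f(x+ih)-f(x)|\le\sigma\le1$ for
 $i=0,\dots,m$, then
 \begin{multline*}
  \big|\Delta_h^m(F\circ f)(x)-DF(f(x))\Delta_h^mf(x)\big|\\
  \le C\|F\|_{C^\mu}\Big(\sigma^\mu+\sigma\sum_{i=0}^{m-l}|\Delta_h^lf(x+ih)|\Big).
 \end{multline*}
\end{lemma}

\begin{proof}
 Put $b_i:=f(x+ih)-f(x)$. Taylor's formula gives
 \[
  F(f(x+ih))=\sum_{j<\mu}\frac1{j!}D^jF(f(x))[b_i,\dots,b_i]
  +O(\|F\|_{C^\mu}\sigma^\mu).
 \]
 Take the $m$-th difference with respect to $i$. The term $j=0$ vanishes, and
 $j=1$ gives $DF(f(x))\Delta_h^mf(x)$. For $2\le j<\mu$ the discrete Leibniz rule
 yields a sum of products of $j$ shifted differences of the sequence $(b_i)$, whose
 orders add up to $m$. One of these orders is at least $l$, and the corresponding
 factor is bounded by $C\sum_i|\Delta_h^lf(x+ih)|$. Each of the other factors is
 bounded by $C\sigma$.
\end{proof}

\end{document}
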